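\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Compact selfdual 4-manifolds of split signature]{Compact Selfdual 4-Manifolds of Split Signature,\\ Projective Pairs, and Products of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that every product of two closed oriented surfaces with nonzero Euler characteristic carries an infinite dimensional family of smooth selfdual conformal structures of signature $(2,2)$. This was previously known for $S^2\times S^2$. When one factor is a sphere, the metrics are given by a single explicit formula and may be taken to be real analytic; they include compact examples of negative Euler characteristic. On products of hyperbolic surfaces, and on certain compact quotients of $H^2\times H^2$ by irreducible lattices, they are obtained by deforming a conformally flat structure near a closed null surface, leaving it unchanged elsewhere. The local input is the class of parallel solutions of Calderbank's projective pair equation.
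\end{abstract}

\maketitle

\section{Introduction}

In~\cite{LM}, C.~LeBrun and L.~Mason proved that the selfdual conformal structures of signature $(2,2)$ near the standard one on $S^2\times S^2$ correspond to totally real embeddings of $\R\mathrm{P}^3$ in $\mathbb{C}\mathrm{P}^3$. The moduli space is therefore infinite dimensional, as one also sees from the explicit K\"ahler metrics of K.~P.~Tod~\cite{Tod} and H.~Kamada~\cite{Ka2}. Their correspondence rests on the fact that these structures are \emph{Zollfrei}, meaning that all null geodesics are embedded circles. They show that a selfdual Zollfrei $4$-manifold is homeomorphic to $S^2\times S^2$ or to the real Klein quadric, so the method says nothing about other manifolds.

Which compact $4$-manifolds are selfdual in split signature, and in how many ways? The equation is ultrahyperbolic, so the elliptic deformation and gluing theory of the Riemannian case is unavailable, and the list of examples is short (see~\cite{DGM,DW2} for surveys). There are metrics on tori and Kodaira surfaces~\cite{DW1,Ka1,Pe}, and on certain Hopf, Inoue and elliptic surfaces~\cite{DGMY}, all of which have Euler characteristic $\chi=0$. There are also the compact quotients of the product $H^2\times H^2$ of hyperbolic planes, which have $\chi>0$ but are conformally flat. I know of no published example with $\chi<0$. Nor, apart from $S^2\times S^2$, do I know of a published example with $\chi\neq0$ which is not conformally flat.

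The main result of this paper (Theorem~\ref{main}) is that \emph{every product of two closed oriented surfaces with $\chi\neq0$ has infinitely many selfdual moduli}. The same holds for certain quotients of $H^2\times H^2$ by irreducible lattices (Theorem~\ref{hyp}), even though their conformally flat structures are rigid. The metrics are explicit, and their Weyl curvature is algebraically general on an open set.

The starting point is D.~Calderbank's generalization~\cite{Cal} of a construction of M.~Dunajski and S.~West~\cite{DW1}. It produces a selfdual $4$-manifold from a solution of a gauge field equation on a projective surface, called a \emph{projective pair}. The parallel solutions over a Riemannian surface depend on an arbitrary function of one variable, and when the surface has constant curvature, the metric is conformally flat on any open set where this function vanishes. Selfdual curvature can thus be confined to a thin shell around a compact null hypersurface. The remaining tasks are to find compact manifolds into which such shells fit, and to prove that the arbitrary function is not a gauge freedom.

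Following~\cite{Cal}, antiselfdual totally null $2$-planes are called \emph{$\alpha$-planes} and selfdual ones \emph{$\beta$-planes}; the names are interchanged in~\cite{LM}. A metric is selfdual, $W_-=0$, if and only if every $\alpha$-plane is tangent to an $\alpha$-surface~\cite[Section~3]{LM}. Juxtaposition of $1$-forms denotes the symmetric product, and manifolds are connected.

\section{Parallel projective pairs}

Let $N$ be an oriented Riemannian surface with Gauss curvature $\kappa$, and let $Y$ be its bundle of oriented orthonormal frames. The solder forms $\sigma_1,\sigma_2$ and the Levi-Civita connection form $\sigma_0$ satisfy
\begin{equation}\label{structure}
\dd\sigma_1=\sigma_0\wedge\sigma_2,\qquad
\dd\sigma_2=\sigma_1\wedge\sigma_0,\qquad
\dd\sigma_0=-\kappa\,\sigma_1\wedge\sigma_2.
\end{equation}
The dual frame $X_0,X_1,X_2$ therefore has $[X_0,X_1]=X_2$ and $[X_0,X_2]=-X_1$.

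A projective pair on $N$, in the form needed here, consists of a connection on a bundle of surfaces over $N$, together with a $1$-form $\phi$ with values in vertical vector fields whose symmetrized covariant derivative vanishes. (The area form trivializes the density bundles of~\cite{Cal}.) If the values of $\phi$ span the vertical tangent spaces, the total space is selfdual and the fibres are $\beta$-surfaces~\cite[Theorem~3.2]{Cal}.

The simplest way to solve this equation is to make $\phi$ parallel. For an interval $J$ with coordinate $s$, the Levi-Civita connection is a connection on $Y\times J\to N$, and any rotation-equivariant framing of the fibre $S^1\times J$ defines a parallel $\phi$. The resulting metrics are
\[
\sigma_1\psi_1+\sigma_2\psi_2,\qquad \psi_i=p_i(s)\,\dd s+q_i(s)\,\sigma_0,\qquad p_1q_2-p_2q_1\neq0.
\]
Rotating the fibres of $Y$ through an angle depending on $s$ makes $q_1=0$. A rescaling of the metric then makes $q_2=1$, and a change of the coordinate $s$ makes $p_1=1$. This leaves one function $u(s)$, and the metric
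\begin{equation}\label{gu}
g_u=\sigma_1\,\dd s+\sigma_2\bigl(\sigma_0+u(s)\,\dd s\bigr).
\end{equation}
I orient $Y\times J$ so that the fibres over $N$ are $\beta$-surfaces. When $u=0$, the metric $e^sg_0$ is the Riemann extension of Patterson and Walker~\cite{PW} on the complement of the zero section in $T^*N$.

\begin{prop}\label{sd}
The metric $g_u$ is selfdual for every smooth function $u$. Its volume form is independent of $u$.
\end{prop}

\begin{proof}
The first assertion is a case of Calderbank's theorem, but a direct proof is short. The $\alpha$-planes are parameterized by an angle $\lambda$, and are spanned by
\[
\cos\lambda\,X_0-\sin\lambda\,(\partial_s-uX_0)\qquad\text{and}\qquad \cos\lambda\,X_1+\sin\lambda\,X_2.
\]
Lift these vectors to the Lax pair
\begin{align*}
L_0&=(\cos\lambda+u\sin\lambda)(X_0-\partial_\lambda)-\sin\lambda\,\partial_s,\\
L_1&=\cos\lambda\,X_1+\sin\lambda\,X_2.
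\end{align*}
Now $L_1$ commutes with $\partial_s$ and with $X_0-\partial_\lambda$, and it annihilates functions of $s$ and $\lambda$. Hence $[L_0,L_1]=0$, and the integral surfaces project to $\alpha$-surfaces tangent to any given $\alpha$-plane. The volume form is a fixed constant multiple of $\dd s\wedge\sigma_0\wedge\sigma_1\wedge\sigma_2$.
\end{proof}

\section{Curvature and moduli}

From now on $\kappa=\pm1$. The $\beta$-planes of $g_u$ are the common kernels of the forms
\begin{equation}\label{theta}
\theta_1=\dd s-\mu\sigma_2,\qquad \theta_2=\sigma_0+u\,\dd s+\mu\sigma_1,
\end{equation}
for $\mu\in\R$, together with the tangent plane to the fibre at $\mu=\infty$. Evaluation on $\beta$-planes identifies the Weyl curvature $W_+$ with a quartic in $\mu$, which is computed in the appendix.

\begin{prop}\label{weyl}
Up to a universal nonzero constant, the quartic $W_+$ of $g_u$ is
\[
u'\mu^3-3\kappa u\mu.
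\]
\end{prop}

Thus $g_u$ is conformally flat over an open interval if and only if $u$ vanishes there. Where $uu'\neq0$, the quartic has the four distinct roots $0$, $\infty$, $\pm\sqrt{3\kappa u/u'}$, so $W_+$ is algebraically general.

The $4$-form $P=|W|^2\,\mathrm{vol}$ is conformally invariant, although in split signature it need not have a sign. The squared norm of a quartic $\sum\binom4kq_k\mu^k$ is a constant multiple of $q_0q_4-4q_1q_3+3q_2^2$. For $g_u$ this gives
\begin{equation}\label{P}
P=c\,\kappa\,uu'\,\dd s\wedge\sigma_0\wedge\sigma_1\wedge\sigma_2,
\end{equation}
where $c\neq0$ is a constant. This is enough to tell the conformal structures apart.

\begin{defn}
A collection of conformal structures on a manifold has \emph{infinitely many moduli} if, for every $n$, it contains a smooth family parameterized by an open ball in $\R^n$, in which each equivalence class under diffeomorphisms occurs at most countably often.
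\end{defn}

\begin{lem}\label{moduli}
Let $N$ be closed, and let $Y\times J$ be an open subset of a closed $4$-manifold $M$. Suppose given an affine space of smooth metrics on $M$, each of which restricts on $Y\times J$ to $Fg_u$ for some $u$, where $F$ is a fixed positive function. If the functions $u$ which occur are $C^2$-dense among smooth functions on some compact subinterval of $J$ with nonempty interior, then the conformal classes of these metrics have infinitely many moduli.
\end{lem}

\begin{proof}
The open set $\{P\neq0\}\subset M$ has countably many components. The absolute values of the integrals of $P$ over them form a countable set $\mathcal S\subset\R$, which depends only on the conformal structure up to diffeomorphism.

By density, some admissible $u_0$ has zeros $r_j$ and nondegenerate local maxima $s_j$, with
\[
r_1<s_1<\dots<r_n<s_n,\qquad u_0'>0\ \text{ on each }[r_j,s_j),
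\]
since the existence of such points inside the subinterval is a nonempty $C^2$-open condition. By density again, there are differences $u_1,\dots,u_n$ of admissible functions for which the matrix $\bigl(u_i(s_j)\bigr)$ is invertible. For small $t\in\R^n$, the admissible function $u_0+\sum t_iu_i$ has points $r_j(t)$, $s_j(t)$ with the same properties. Its value $m_j(t)>0$ at $s_j(t)$ satisfies $\partial m_j/\partial t_i=u_i(s_j)$ at $t=0$. Hence $t\mapsto(m_1(t),\dots,m_n(t))$ is injective on a small ball.

By~\eqref{P}, $P$ is nonzero on $Y\times(r_j(t),s_j(t))$ and vanishes on its boundary, so this set is a component of $\{P\neq0\}$. It contributes $Cm_j(t)^2$ to $\mathcal S$, where $C>0$ depends only on $N$. A given $\mathcal S$ thus allows only countably many values of each $m_j$, and hence of $t$.
\end{proof}

\section{Deformations along a closed beta surface}

It is convenient to have a concrete model for the frame bundle. Let $V$ be $\R^3$ with the inner product $\ip{\cdot,\cdot}$ whose quadratic form is $\kappa x_0^2+x_1^2+x_2^2$, and let $G$ be the identity component of its orthogonal group. The columns $(e_0,e_1,e_2)$ of an element of $G$ will be called a \emph{frame}. The map $e_0$ makes $G$ the oriented orthonormal frame bundle of $S^2$ if $\kappa=1$, or of the future hyperboloid $H^2$ if $\kappa=-1$, and
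\begin{equation}\label{frame}
\dd e_0=\sigma_1e_1+\sigma_2e_2,\qquad \dd e_1=-\kappa\sigma_1e_0+\sigma_0e_2.
\end{equation}

In this section $\kappa=-1$. Equip $H^2\times H^2$ with the difference of the hyperbolic metrics of its factors, so that the diagonal $\Delta$ is totally null. The complement of $\Delta$ is identified with $G\times(0,\infty)$, equivariantly for the diagonal action of $G$, by writing a pair of distinct points as
\[
x_\pm=\cosh r\,e_0\pm\sinh r\,e_1.
\]
By~\eqref{frame},
\[
\dd x_\pm=(\sigma_1\pm\dd r)(\cosh r\,e_1\pm\sinh r\,e_0)+(\cosh r\,\sigma_2\pm\sinh r\,\sigma_0)\,e_2.
\]
Setting $s=\log\tanh r$, one obtains
\begin{equation}\label{tube}
|\dd x_+|^2-|\dd x_-|^2=4(\sigma_1\dd r+\sinh r\cosh r\,\sigma_2\sigma_0)=2\sinh 2r\;g_0.
\end{equation}
In particular the product metric is conformally flat. Moreover, $g_0$ may be replaced by $g_u$ in any quotient in which a tube around $\Delta$ survives.

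\begin{thm}\label{hyp}
Let $M$ be one of the following closed $4$-manifolds:
\begin{enumerate}
\item[(i)] a product of two closed oriented surfaces, each of genus at least two;
\item[(ii)] a suitable finite cover of $\Lambda\backslash(H^2\times H^2)$, where $\Lambda\subset G\times G$ is any torsion-free cocompact lattice which meets the diagonal copy of $G$ in a cocompact lattice.
\end{enumerate}
Then the smooth selfdual conformal structures of signature $(2,2)$ on $M$ have infinitely many moduli. This remains true of those which agree with the conformally flat structure outside any given neighbourhood of a certain embedded closed $\beta$-surface.
\end{thm}

\begin{proof}
Consider first any torsion-free cocompact lattice $\Lambda\subset G\times G$ such that $\Gamma=\{\gamma:(\gamma,\gamma)\in\Lambda\}$ is cocompact in $G$, and such that $N=\Gamma\backslash\Delta$ embeds in $M=\Lambda\backslash(H^2\times H^2)$. For small $\varepsilon$, the tube $\Gamma\backslash\{r<\varepsilon\}$ embeds too. The complement of $N$ in this tube is $Y\times J$, where $Y=\Gamma\backslash G$ and $J=(-\infty,\log\tanh\varepsilon)$. Orient $M$ compatibly with $Y\times J$.

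Given $u\in C^\infty_c(J)$, use the metric $2\sinh2r\;g_u$ on $Y\times J$, and the product metric outside the compact set $Y\times\operatorname{supp}u$. These agree on the overlap by~\eqref{tube}. The first is selfdual by Proposition~\ref{sd}, and the second is conformally flat. This defines an affine space of smooth selfdual metrics on $M$ to which Lemma~\ref{moduli} applies. It remains to arrange that $N$ embeds.

In case (i), each factor is a finite unbranched cover of a genus two surface $\Gamma_0\backslash H^2$. So one can take $\Lambda=\Gamma_1\times\Gamma_2$, with $\Gamma_1,\Gamma_2$ of finite index in $\Gamma_0$, and $\Gamma=\Gamma_1\cap\Gamma_2$ is cocompact. If $(\gamma_1,\gamma_2)\Delta$ meets $\Delta$, then $\gamma_1^{-1}\gamma_2\in\Gamma_0$ has a fixed point in $H^2$, whence $\gamma_1=\gamma_2\in\Gamma$. Thus $N$ embeds.

Case (ii) follows from a standard separability argument (cf.~\cite{Be}). Since $\Gamma$ acts cocompactly on $\Delta$, the elements of $\Lambda$ outside $\Gamma$ which move $\Delta$ to meet itself form finitely many $\Gamma$-double cosets. Choose representatives $(\gamma_1^k,\gamma_2^k)$, so that $\gamma_1^k\neq\gamma_2^k$. The matrix entries of the elements of $\Lambda$ lie in a finitely generated subring of $\R$, which is residually finite. It therefore has an ideal $I$ of finite index with $\gamma_1^k\not\equiv\gamma_2^k\bmod I$ for all $k$. The subgroup
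\[
\{(\gamma_1,\gamma_2)\in\Lambda:\gamma_1\equiv\gamma_2\bmod I\}
\]
has finite index, contains $\Gamma$, and misses all these double cosets. Hence $N$ embeds in the corresponding cover.
\end{proof}

\begin{rem}
Case (ii) includes irreducible lattices. Let $q$ be an integral quadratic form of signature $(2,1)$ which is anisotropic over a real quadratic field $K$. The two real embeddings of $K$ turn a suitable finite index subgroup of $\SO(q,\mathcal O_K)$ into such a lattice $\Lambda$, with $\Gamma$ of finite index in $\SO(q,\mathbb Z)$. The quotients are compact Shimura surfaces. Here $H^1(\Lambda,\mathfrak{so}(3,3))=0$ by the vanishing theorem of Matsushima and Shimura~\cite{MS}, so the holonomy representation, and with it the conformally flat structure, is locally rigid. Imposing only $W_-=0$, instead of $W=0$, replaces an isolated point by an infinite dimensional family.
\end{rem}

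\section{Ruled surfaces}

When one factor is a sphere, the metrics $g_u$ can be compactified directly. Let $\kappa=\pm1$ again, and consider the double cover of the Klein quadric,
\[
Q=\{(v,w)\in(V\oplus V)\setminus\{0\}:\ip{v,w}=0\}/\R_{>0}\;\cong\;S^2\times S^2.
\]
On the cone over $Q$, the tensor $\ip{\dd v,\dd w}$ is homogeneous of degree two and annihilates the radial vector field; it defines the flat conformal structure of $Q$. Put
\[
a=\ip{v,v},\qquad b=\ip{w,w},\qquad a+ib=\rho e^{i\vartheta}.
\]
Since $v$ and $w$ are orthogonal, $a$ and $b$ are not both negative. Hence $\vartheta$ is a real analytic $G$-invariant function on $\{\rho>0\}\subset Q$, with values in $[-\pi/2,\pi]$. For a smooth function $f$ on this interval, define
\begin{equation}\label{gf}
h_f=\rho^{-1}\ip{\dd v,\dd w}+\rho^{-3/2}f(\vartheta)\,\dd\vartheta\,\det(v,w,\dd v).
\end{equation}
Both terms have degree zero and annihilate the radial vector field. So $h_f$ is a smooth $G$-invariant symmetric tensor on $\{\rho>0\}\subset Q$, and it is real analytic if $f$ is.

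The points $[e_0,e^se_1]$ form an open subset $G\times\R$ of $Q$. On it, $a=\kappa$ and $b=e^{2s}$, while~\eqref{frame} gives $\ip{\dd v,\dd w}=e^sg_0$ and $\det(v,w,\dd v)=e^s\sigma_2$. Therefore
\begin{equation}\label{chart}
h_f=\frac{e^s}{(1+e^{4s})^{1/2}}\,g_u,\qquad
u(s)=\frac{2\kappa e^{2s}}{(1+e^{4s})^{5/4}}\,f\bigl(\arg(\kappa+ie^{2s})\bigr).
\end{equation}

\begin{lem}\label{extend}
Let $\Omega$ be a connected open subset of $\{\rho>0\}$ containing this copy of $G\times\R$, and oriented compatibly with it. Then $h_f$ is a selfdual metric of signature $(2,2)$ on $\Omega$ for every smooth $f$.
\end{lem}

\begin{proof}
Suppose first that $f$ is a polynomial. The real analytic function $\det h_f/\det h_0$ equals $1$ on $G\times\R$, by~\eqref{chart} and Proposition~\ref{sd}, and so it equals $1$ on $\Omega$. Thus $h_f$ is everywhere nondegenerate, of signature $(2,2)$. Its antiselfdual Weyl curvature is real analytic and vanishes on $G\times\R$, hence on $\Omega$.

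A general $f$ is a $C^2$ limit of polynomials, and the corresponding tensors converge to $h_f$ in $C^2$ on compact sets. The identity $\det h_f=\det h_0$ passes to the limit, and then so does $W_-=0$.
\end{proof}

For $\kappa=1$, $\rho$ is positive everywhere and one can take $\Omega=Q$. For $\kappa=-1$, one needs a domain on which $G$ acts properly and cocompactly. The orbit space of $\{\rho>0\}$ is not Hausdorff, since it branches where $v$ or $w$ becomes null, and the remedy is to follow one branch at each such point. Cocompact domains which depend on a consistent choice of orientations in this way were found in $S^2$ by Choi and Goldman~\cite{CG}, and their general theory is due to Stecker and Treib~\cite{ST}. The one needed here can be written down by hand.

\begin{prop}\label{domain}
Let $\kappa=-1$. There is a connected $G$-invariant open set $\Omega\subset\{\rho>0\}$, containing all the points $[e_0,e^se_1]$, on which $G$ acts properly and cocompactly. If $N=\Gamma\backslash H^2$ is a closed oriented hyperbolic surface, then $\Gamma\backslash\Omega$ is diffeomorphic to $S^2\times N$.
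\end{prop}

\begin{proof}
Let $\Omega_0\subset Q$ be the open set where $v$ is future timelike, and $\Omega_3$ the open set where $w$ is future timelike. Each is equivariantly diffeomorphic to $TH^2$.

If $w$ is spacelike, then after scaling there is a frame with
\[
v=x(e_2+e_0)+y(e_2-e_0),\qquad w=e_1,
\]
so that $a=4xy$ and $b=1$. The frame is unique up to a boost, which replaces $(x,y)$ by $(e^tx,e^{-t}y)$. Let $\Omega_1$ be the open set where $w$ is spacelike and $x>0$. On it there is a unique frame with $x=1$, and this frame and $y$ identify $\Omega_1$ equivariantly with $G\times\R$. In the same way, let $\Omega_2\cong G\times\R$ be the open set of points
\[
v=e_2,\qquad w=x(e_1+e_0)+y(e_1-e_0),\qquad x>0.
\]
Define $\Omega=\Omega_0\cup\Omega_1\cup\Omega_2\cup\Omega_3$.

When $y\neq0$ one can boost to make $x=|y|$. This shows that
\begin{align*}
\Omega_1\cap\{a<0\}&=\Omega_0\cap\{b>0\},\\
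\Omega_1\cap\{a>0\}&=\{[e_2,te_1]:t>0,\ (e_0,e_1,e_2)\in G\}=\Omega_2\cap\{b>0\},\\
\Omega_2\cap\{b<0\}&=\Omega_3\cap\{a>0\}.
\end{align*}
Hence $\Omega$ is connected, each level set of $\vartheta\colon\Omega\to[-\pi/2,\pi]$ is a single orbit, and $\Omega_0,\dots,\Omega_3$ are the full preimages in $\Omega$ of the intervals
\[
(\pi/2,\pi],\qquad(0,\pi),\qquad(-\pi/2,\pi/2),\qquad[-\pi/2,0).
\]

Each $\Omega_i$ has a smooth equivariant map $\pi_i$ to $H^2$, given by the normalization of $v$ on $\Omega_0$, by $e_0$ on $\Omega_1$ and $\Omega_2$, and by the normalization of $w$ on $\Omega_3$. Take a partition of unity $\zeta_i$ subordinate to the four intervals. Then $\sum\zeta_i(\vartheta)\pi_i$ is future timelike, and its normalization is a smooth equivariant map $\Omega\to H^2=G/\SO(2)$. It follows that the action is proper, and that $\Omega=G\times_{\SO(2)}S$, where the surface $S$ is a fibre of this map.

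The preimage under $\vartheta$ of a compact subinterval of any of the four intervals is the saturation of a compact set. So $\Omega/G=S/\SO(2)$ is compact, and $\vartheta$ identifies it with $[-\pi/2,\pi]$. The circle acts freely on $S$, except for one fixed point over each endpoint. Thus $S$ is the unit sphere in $\R^2\oplus\R$ with its standard rotation.

Finally, $\Gamma$ is discrete and torsion-free, so it acts freely on $\Omega$, and $\Gamma\backslash\Omega$ is the unit sphere bundle of $TN\oplus\R$. This vector bundle is trivial, because $N$ embeds in $\R^3$.
\end{proof}

\begin{thm}\label{ruled}
Let $N$ be a closed oriented surface of genus different from one. For every smooth $f$, formula~\eqref{gf} defines a selfdual metric of signature $(2,2)$ on $S^2\times N$. If $f$ is a nonzero polynomial, this metric is real analytic, and is algebraically general on a dense open set. These real analytic conformal structures have infinitely many moduli.
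\end{thm}

\begin{proof}
If $N=S^2$, take $\kappa=1$ and $M=Q$. Otherwise take $\kappa=-1$, write $N=\Gamma\backslash H^2$, and let $M=\Gamma\backslash\Omega$ as in Proposition~\ref{domain}. In both cases $M\cong S^2\times N$, and the $G$-invariant metric $h_f$ of Lemma~\ref{extend} is defined on $M$.

On the open subset $Y\times\R$ of $M$, it is given by~\eqref{chart}. If $f$ is a nonzero polynomial, then $u$ is not identically zero but tends to zero as $s\to-\infty$, so $uu'$ is not identically zero. By Proposition~\ref{weyl}, the discriminant of $W_+$ is nonzero somewhere, hence on a dense open set by analyticity.

On a compact $s$-interval, $\arg(\kappa+ie^{2s})$ is a coordinate and the coefficient of $f$ in~\eqref{chart} does not vanish. The functions $u$ arising from polynomials are therefore $C^2$-dense there, and Lemma~\ref{moduli} applies.
\end{proof}

A product of closed oriented surfaces has nonzero Euler characteristic precisely when neither factor is a torus. Theorems~\ref{hyp} and~\ref{ruled} cover all these cases, which proves the result announced in the introduction.

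\begin{thm}\label{main}
Let $M$ be a product of two closed oriented surfaces with $\chi(M)\neq0$. Then $M$ admits smooth selfdual conformal structures of signature $(2,2)$ which are not conformally flat, and these have infinitely many moduli.
\end{thm}

\begin{rem}
These products realize every nonzero multiple of $4$ as an Euler characteristic, and zero is realized by $g_u$ on $Y\times S^1$ with $u$ periodic. A closed oriented $4$-manifold with an oriented $2$-plane field has $\chi\equiv\tau\bmod4$, where $\tau$ is the signature of its intersection form~\cite{At}. So, for space- and time-oriented metrics on manifolds with $\tau=0$, selfduality places no further restriction on the Euler characteristic.
\end{rem}

\begin{rem}
For $f=0$, the flow $[v,w]\mapsto[v,e^tw]$ is generated by a null conformal vector field, which vanishes on the sections $v=0$ and $w=0$ of $S^2\times N$. This is a compactified instance of the Dunajski--West construction, and a general $f$ destroys the symmetry while keeping the $\beta$-surface foliation of $Y\times\R$.

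It is asked in~\cite{Cal,DW1} when such conformal structures contain Einstein metrics. Here they do not, even locally, where $uu'\neq0$. Indeed the foliation corresponds to the simple root $\mu=\infty$ of $W_+$, whereas on an Einstein manifold a $\beta$-surface foliation gives a repeated root, by the Goldberg--Sachs theorem~\cite{GHN}.
\end{rem}

The families above depend on a function of one variable, and I do not claim that they exhaust the moduli spaces. Those with infinite fundamental group are not Zollfrei, by~\cite[Theorem~B]{LM}. The construction leaves open whether a \emph{simply connected} compact selfdual $4$-manifold of split signature must be Zollfrei.

\appendix
\section{The Weyl curvature of a parallel pair}

This appendix proves Proposition~\ref{weyl}. The method is to compute $W_+$ as the obstruction to the existence of $\beta$-surfaces.

On the bundle of $\beta$-planes, with fibre coordinate $\mu$, let $E$ be the rank two distribution whose value at a plane $\Pi$ is the Levi-Civita horizontal lift of $\Pi$. It is the common kernel of the forms $\theta_1,\theta_2$ of~\eqref{theta} and a form $\theta_3=\dd\mu+A_1\sigma_1+A_2\sigma_2$. Since the connection is torsion-free, the bracket of two sections of $E$ projects into $\Pi$, so $\dd\theta_1$ and $\dd\theta_2$ vanish on $E$. The restriction of $\dd\theta_3$ to $E$ measures the vertical part of this bracket, which is the curvature of the connection. If $U_1,U_2$ is the basis of $\Pi$ dual to $\sigma_1,\sigma_2$, the relevant curvature component is $g(R_{U_1U_2}U_1,U_2)$. This equals the value of the quadratic form $W_+$ on the null bivector $U_1\wedge U_2$ (see~\cite[Section~3]{LM}). Hence, up to a universal nonzero constant, the quartic $W_+$ is the coefficient of $\omega=\sigma_1\wedge\sigma_2$ in $\dd\theta_3|_E$.

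Modulo $\theta_1,\theta_2$ one has $\dd s\equiv\mu\sigma_2$ and $\sigma_0\equiv-\mu\sigma_1-u\mu\sigma_2$. The structure equations~\eqref{structure} then give
\[
\dd\sigma_1\equiv-\mu\,\omega,\qquad\dd\sigma_2\equiv-u\mu\,\omega,
\]
and therefore
\[
\dd\theta_1\equiv-\dd\mu\wedge\sigma_2+u\mu^2\omega,\qquad
\dd\theta_2\equiv\dd\mu\wedge\sigma_1-(\kappa+\mu^2)\,\omega.
\]
The vanishing of these two forms on $E$ determines $A_1$ and $A_2$:
\[
\theta_3=\dd\mu-u\mu^2\sigma_1+(\kappa+\mu^2)\,\sigma_2.
\]
Since $\kappa$ is constant,
\[
\dd\theta_3=-u'\mu^2\,\dd s\wedge\sigma_1-2u\mu\,\dd\mu\wedge\sigma_1-u\mu^2\dd\sigma_1
+2\mu\,\dd\mu\wedge\sigma_2+(\kappa+\mu^2)\,\dd\sigma_2.
\]
Restricting the five terms to $E$ in turn yields
\begin{align*}
\dd\theta_3|_E&=\bigl(u'\mu^3-2u\mu(\kappa+\mu^2)+u\mu^3+2u\mu^3-u\mu(\kappa+\mu^2)\bigr)\,\omega\\
&=(u'\mu^3-3\kappa u\mu)\,\omega,
\end{align*}
as required.\qed

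\begin{thebibliography}{99}

\bibitem{At} M.~F.~Atiyah, \emph{Vector fields on manifolds}, Westdeutscher Verlag, Cologne, 1970.

\bibitem{Be} N.~Bergeron, Premier nombre de Betti et spectre du laplacien de certaines vari\'et\'es hyperboliques, \emph{Enseign. Math.} \textbf{46} (2000), 109--137.

\bibitem{Cal} D.~M.~J.~Calderbank, Selfdual 4-manifolds, projective surfaces, and the Dunajski--West construction, \emph{SIGMA} \textbf{10} (2014), 035.

\bibitem{CG} S.~Choi and W.~Goldman, Topological tameness of Margulis spacetimes, \emph{Amer. J. Math.} \textbf{139} (2017), 297--345.

\bibitem{DGM} J.~Davidov, G.~Grantcharov and O.~Mushkarov, Geometry of neutral metrics in dimension four, arXiv:0804.2132.

\bibitem{DGMY} J.~Davidov, G.~Grantcharov, O.~Mushkarov and M.~Yotov, Compact complex surfaces with geometric structures related to split quaternions, \emph{Nuclear Phys. B} \textbf{865} (2012), 330--352.

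\bibitem{DW1} M.~Dunajski and S.~West, Anti-self-dual conformal structures with null Killing vectors from projective structures, \emph{Comm. Math. Phys.} \textbf{272} (2007), 85--118.

\bibitem{DW2} M.~Dunajski and S.~West, Anti-self-dual conformal structures in neutral signature, arXiv:math/0610280.

\bibitem{GHN} A.~R.~Gover, C.~D.~Hill and P.~Nurowski, Sharp version of the Goldberg--Sachs theorem, \emph{Ann. Mat. Pura Appl.} \textbf{190} (2011), 295--340.

\bibitem{Ka1} H.~Kamada, Neutral hyperk\"ahler structures on primary Kodaira surfaces, \emph{Tsukuba J. Math.} \textbf{23} (1999), 321--332.

\bibitem{Ka2} H.~Kamada, Compact scalar-flat indefinite K\"ahler surfaces with Hamiltonian $S^1$-symmetry, \emph{Comm. Math. Phys.} \textbf{254} (2005), 23--44.

\bibitem{LM} C.~LeBrun and L.~J.~Mason, Nonlinear gravitons, null geodesics, and holomorphic disks, \emph{Duke Math. J.} \textbf{136} (2007), 205--273, arXiv:math/0504582.

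\bibitem{MS} Y.~Matsushima and G.~Shimura, On the cohomology groups attached to certain vector valued differential forms on the product of the upper half planes, \emph{Ann. of Math.} \textbf{78} (1963), 417--449.

\bibitem{PW} E.~M.~Patterson and A.~G.~Walker, Riemann extensions, \emph{Quart. J. Math. Oxford} \textbf{3} (1952), 19--28.

\bibitem{Pe} J.~Petean, Indefinite K\"ahler--Einstein metrics on compact complex surfaces, \emph{Comm. Math. Phys.} \textbf{189} (1997), 227--235.

\bibitem{ST} F.~Stecker and N.~Treib, Domains of discontinuity in oriented flag manifolds, arXiv:1806.04459.

\bibitem{Tod} K.~P.~Tod, Indefinite conformally-ASD metrics on $S^2\times S^2$, in \emph{Further Advances in Twistor Theory, Vol.~III}, Chapman \& Hall/CRC, 2001.

\end{thebibliography}

\end{document}
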